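\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An exact existence criterion and optimal error bounds for iPCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Integrated principal components analysis (iPCA) estimates a $p\times p$ precision matrix from $n$ data points that come in groups of sizes $q_1,\dots,q_k$. Franks and Makam gave a sufficient condition for its generic existence and uniqueness, namely $q_i\le p/2$ and $n\ge 2p$, and an exact formula for groups of equal size. We give an exact formula for all group sizes. It is a finite list of explicit linear inequalities whose right-hand sides are the numbers $ip+j(n-p)$ in increasing order. The inequalities involve no recursion and no Littlewood--Richardson coefficients, and they also describe the possible ranks in a tight fusion frame. We further sharpen the sufficient condition to $n\ge p^2/(p-\max_i q_i)$, with one exceptional family.

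We then determine how much data makes iPCA accurate. Relative error $\eps$ in operator norm is reached once $\sum_i q_i(1-q_i/p)$ is a large constant times $p/\eps^2$, and this is optimal up to the constant. This proves a conjecture of Franks and Makam, without its logarithmic factors and without its restriction on the group sizes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Invariant theory decides when maximum likelihood estimators exist in Gaussian group models \cite{AKRS}. Franks and Makam \cite{FM} used this principle to turn the existence of iPCA into a stability problem for star quivers. In this paper we solve that problem in closed form, and we find the order of the error of the estimator. We first state the results in elementary terms and then describe the methods.

\subsection{Integrated principal components analysis}
The data are real matrices $B_1,\dots,B_k$, where $B_i$ has size $p\times q_i$ and holds the $i$th group in its columns. We assume $q_i\ge1$ and put $n=\sum_i q_i$. The iPCA estimator of Tang and Allen \cite{TA} is a maximizer $(\widehat\Theta,\widehat\Theta_1,\dots,\widehat\Theta_k)$ of
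\begin{equation}\label{eq:lik}
n\log|\Theta|+p\sum_{i=1}^k\log|\Theta_i|-\sum_{i=1}^k\tr(\Theta B_i\Theta_iB_i^\top)
\end{equation}
over positive definite matrices $\Theta$ of size $p$ and $\Theta_i$ of size $q_i$. It is the maximum likelihood estimator in the model
\begin{equation}\label{eq:model}
B_i=\Theta^{-1/2}Y_i\Theta_i^{-1/2},
\end{equation}
where all entries of the $Y_i$ are independent standard normal variables. Uniqueness is always meant up to the rescaling $(\Theta,\Theta_i)\mapsto(t\Theta,t^{-1}\Theta_i)$. A property holds \emph{generically} if it holds on a nonempty Zariski open set of data.

\subsection{Existence, uniqueness and accuracy of iPCA}
If $n<p$ then iPCA does not exist. If $n=p$ it generically exists, and it is unique only for $p=1$. So let $n>p$, and let
\[
0=\ell_0\le \ell_1\le \ell_2\le\cdots
\]
be the numbers $ip+j(n-p)$ with $i,j\in\N=\{0,1,\dots\}$, listed with repetitions. To each $m\in\N^k$ we attach the inequality
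\begin{equation}\label{eq:star}
m_1q_1+\dots+m_kq_k\le \ell_{N(m)},\qquad\text{where } N(m)=\sum_{i=1}^k\binom{m_i+1}{2}.
\end{equation}
Finally, put
\[
r=\gcd(p,n),\qquad N_0=\frac12\Big(\frac pr+1\Big)\Big(\frac{n-p}{r}+1\Big),\qquad \Gamma=\sum_{i=1}^k q_i^2-p(n-p).
\]
The integer $N_0$ is the first index at which the sequence $(\ell_N)$ repeats a value.

\begin{theorem}\label{thm:main}
Let $n>p$.
\begin{enumerate}
\item iPCA generically exists if and only if \eqref{eq:star} holds for all $m$ with $N(m)<N_0$.
\item If $r=1$ and iPCA generically exists, then it generically exists uniquely.
\item If $r>1$, then iPCA generically exists uniquely if and only if \eqref{eq:star} holds for all $m$ with $N(m)\le N_0$, and either $\Gamma\ne0$ or $\gcd(p,q_1,\dots,q_k)=1$. In that case \eqref{eq:star} holds for every $m\in\N^k$.
\end{enumerate}
\end{theorem}

The numbers $N_0$ and $\ell_N/p$ depend only on the ratio $n/p$. So part (1) is an explicit list of inequalities for the polyhedral cone whose existence is asserted in \cite[Theorem 1.3]{FM}. Here are two examples, with $q_1\ge q_2\ge\cdots$ and the list padded by zeros. In both we leave aside the case where $\Gamma=0$ and $\gcd(p,q_1,\dots,q_k)>1$.
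\begin{itemize}
\item Let $n=dp$ with integers $d,p\ge2$. Existence means $q_1\le p$. Uniqueness requires in addition $q_1+\dots+q_d\le n-p$.
\item Let $n=5p/2$ with $p>2$. Existence means $q_1\le p$, $q_1+q_2\le 3p/2$ and $q_1+q_2+q_3\le 2p$. Uniqueness requires in addition $2q_1+q_2+q_3+q_4\le 3p$.
\end{itemize}

The sufficient condition in \cite[Theorem 1.1]{FM} is that $q_i\le p/2$ and $n\ge2p$. It is the case $q_{\max}=p/2$ of the following bound.

\begin{theorem}\label{thm:threshold}
Suppose that $q_i\le q_{\max}<p$ for all $i$, and that
\[
n\ge \frac{p^2}{p-q_{\max}}.
\]
Then iPCA generically exists. It generically exists uniquely unless $(p,q_1,\dots,q_k)=(2s,s,s,s,s)$ with $s\ge2$.
\end{theorem}

This bound is sharp. When all groups have size $q_{\max}$ it says that $\Gamma\le0$, while uniqueness always forces $\Gamma\le1$. The exceptional family is missing from the statement of \cite[Theorem 1.1]{FM}, but it is identified in the proof there.

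Our last result is quantitative. Define the \emph{effective sample size}
\[
\nu=\sum_{i=1}^k q_i\Big(1-\frac{q_i}{p}\Big).
\]
Since $\Gamma=p(p-\nu)$, uniqueness requires $\nu\ge p-1/p$. A constant multiple of this amount of data already makes the estimator accurate.

\begin{theorem}\label{thm:rate}
There are absolute constants $C,c>0$ with the following properties. Let $p\ge2$, let $q_i\le p$ for all $i$, let $0<\eps\le1/7$, and let the data follow \eqref{eq:model}.
\begin{enumerate}
\item If $\nu\ge Cp/\eps^2$, then with probability at least $1-e^{-c\eps^2\nu}$ iPCA exists uniquely and, normalized by $|\widehat\Theta|=|\Theta|$, satisfies
\[
\|\Theta^{-1/2}\widehat\Theta\,\Theta^{-1/2}-I\|_{\op}\le\eps .
\]
\item Let $\nu\le cp/\eps^2$, and consider any estimator that depends only on the column spaces of the $B_i$. Then for some $\Theta$, with probability at least $1/4$, no scalar multiple of the estimator satisfies this bound.
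\end{enumerate}
\end{theorem}

The estimators in (2) are those unaffected by invertible mixing within each group, and they include iPCA. If all $q_i\le p/2$ then $\nu\ge n/2$, so the error is $O(\sqrt{p/n})$ once $n$ is a large multiple of $p$. In \cite[Remark 1.5]{FM} this was conjectured up to polylogarithmic factors, for groups that are small compared with $p$. We have not optimized $C$, and Theorem~\ref{thm:rate} gives no error bound immediately above the existence threshold.

\begin{remark}[Tight fusion frames]
iPCA generically exists exactly when there are orthogonal projections $P_i$ on $\R^p$, of ranks $q_i$, with $\sum_iP_i=(n/p)I$. Indeed, these are the likelihood equations after a change of basis (see Section~\ref{sec:rate}). Conversely, such projections form a semistable representation, and semistability is an open condition. So Theorem~\ref{thm:main}(1) also answers \cite[Problem 1.1]{BLR} by explicit inequalities.
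\end{remark}

\begin{remark}[Ball packings]
The $\ell_N$ are the ECH capacities of the symplectic ellipsoid $E(p,n-p)$ \cite{Hut}. By \cite{Hut,McD,CG}, \eqref{eq:star} holds for all $m$ exactly when open four-dimensional balls of capacities $q_1,\dots,q_k$ embed disjointly and symplectically into this ellipsoid. Thus for $r>1$, apart from the divisibility condition, iPCA generically exists uniquely if and only if these balls pack. No symplectic geometry is used below.
\end{remark}

\subsection{Star quivers and plane curves}
By \cite{FM}, existence and uniqueness can be read off from the canonical decomposition of the dimension vector $(p;q_1,\dots,q_k)$ of a star quiver. We show that each failure of existence is caused by a real Schur root that is small compared with the reduced fraction $n/p$. Counting the lattice points in a triangle then produces a violated inequality \eqref{eq:star}.

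For the converse we interpolate. A violated inequality gives a polynomial in two variables that has low weighted degree and vanishes to high order at $k$ points of the hyperbola $xy=1$. By adjunction, one of its factors defines a $(-1)$-curve on a rational surface. An induction that alternates between the quiver and the surface matches these curves with real Schur roots.

Theorem~\ref{thm:rate} uses different ideas. We solve the likelihood equations under an operator norm constraint and show that the solution is a Lipschitz function of the data. Concentration and rotational symmetry then show that the constraint is inactive.

\subsection{Related work}
For arbitrary group sizes, Bownik, Luoto and Richmond \cite{BLR} characterized tight fusion frames by the nonvanishing of a Littlewood--Richardson coefficient. They also found the explicit conditions on the three largest ranks, which correspond to $N(m)\le3$ in \eqref{eq:star}. Algorithmic tests follow from \cite{Sch,DW,CCK,FM,VW}. Equal sizes were settled in \cite{CFMWZ} and \cite[Theorem 1.2]{FM}. For equal sizes, the strict form of the bound in Theorem~\ref{thm:threshold} is due to Auderset, Mazza and Ruh \cite{AMR}.

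A correspondence between bipartite quivers and curves on blown-up toric surfaces is known from the tropical vertex \cite{GPS,GP,RW}, and McDuff and Siegel \cite{MS} applied it to symplectic embeddings. It motivates Section~\ref{sec:curves}, although we use none of these results. The adjunction argument there is classical for anticanonical surfaces \cite{Har}. The relation between ECH capacities and linear systems is studied in \cite{Wor}.

When all $q_i=1$, Theorem~\ref{thm:rate}(1) is the theorem of Lau and Ramachandran \cite{LR} on Tyler's estimator, which removed logarithms from the bound of Franks and Moitra \cite{FMo}. We take from \cite{FMo} the idea of proving strong convexity through Cheeger's inequality. For the matrix and tensor normal models, see \cite{FORW,HC}.

\subsection{Organization and notation}
Section~\ref{sec:quiver} treats canonical decompositions for star quivers, and Section~\ref{sec:curves} relates them to plane curves. Theorems~\ref{thm:main} and~\ref{thm:threshold} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:rate}, which is independent of the others, proves Theorem~\ref{thm:rate}.

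In Sections~\ref{sec:quiver}--\ref{sec:proofs} we assume $n>p$ and write
\[
q=(q_1,\dots,q_k),\qquad a=p,\qquad b=n-p,\qquad a_0=a/r,\qquad b_0=b/r.
\]
The Euclidean norm of a vector $m$ is $\|m\|$.

\section{Quiver representations and stability}\label{sec:quiver}

\subsection{Schur roots and the canonical decomposition}
The star quiver has one sink and $k$ sources, with one arrow from each source to the sink. Its representations are taken over $\C$. We write a dimension vector as $\beta=(a_\beta;m_\beta)$, where $a_\beta\in\N$ is the dimension at the sink and $m_\beta\in\N^k$. Put $n_\beta=\sum_i m_{\beta,i}$ and $b_\beta=n_\beta-a_\beta$. For representations $V,W$ of dimensions $\beta,\gamma$, the Euler form is
\begin{equation}\label{eq:euler}
\dim\operatorname{Hom}(V,W)-\dim\operatorname{Ext}(V,W)=\ip\beta\gamma=m_\beta\cdot m_\gamma-b_\beta a_\gamma .
\end{equation}
The dimension vector of iPCA is $\alpha=(p;q)$, and $\ip\alpha\alpha=\Gamma$.

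A \emph{Schur root} is a dimension vector whose generic representation is indecomposable. It is \emph{real} if $\ip\beta\beta=1$, and \emph{imaginary} otherwise. The \emph{canonical decomposition} $\beta=\beta_1\oplus\dots\oplus\beta_l$ lists the dimension vectors of the indecomposable summands of a generic representation. We call the $\beta_j$ the \emph{summands} of $\beta$.

\begin{theorem}[Kac \cite{Kac}, Schofield {\cite[Theorems 3.8 and 6.1]{Sch}}]\label{thm:KS}\leavevmode
\begin{enumerate}
\item The summands $\beta_j$ are Schur roots, and $\ip{\beta_i}{\beta_j}\ge0$ for $i\ne j$.
\item A Schur root $\beta$ has $\ip\beta\beta\le1$. If $\ip\beta\beta=0$, its entries have greatest common divisor $1$.
\item If $\beta$ is a Schur root and a generic representation of dimension $\beta$ has a subrepresentation of dimension $\gamma\ne0,\beta$, then $\ip\beta\gamma<\ip\gamma\beta$.
\end{enumerate}
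\end{theorem}

The next theorem combines Schofield's criterion for Schur roots with \cite[Theorem 4.3 and Lemma 5.2]{FM}. It includes the passage from complex representations to real data.

\begin{theorem}[Franks--Makam]\label{thm:FM}
iPCA generically exists if and only if $ab_\beta=ba_\beta$ for every summand $\beta$ of $\alpha$. It generically exists uniquely if and only if $\alpha$ is a Schur root.
\end{theorem}

\subsection{Summands for star quivers}
Call $\beta$ \emph{admissible} if $\beta\ne0$ and $b_\beta\ge0$. Then $n_\beta\ge1$, and in a generic representation the images of the arrows span the space at the sink. This property passes to direct summands, so all summands of an admissible vector are admissible. Define a symmetric pairing by
\[
\beta*\gamma=\max(a_\beta b_\gamma,\,a_\gamma b_\beta)-m_\beta\cdot m_\gamma=-\min(\ip\beta\gamma,\ip\gamma\beta).
\]

\begin{lemma}\label{lem:pair}
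If $\beta,\gamma$ are Schur roots with $\beta*\gamma<0$, then $\beta=\gamma$ and this root is real.
\end{lemma}

\begin{proof}
Let $V,W$ be generic of dimensions $\beta,\gamma$. By Theorem~\ref{thm:KS}(3) and \eqref{eq:euler}, both are stable for the slope $\mu(\delta)=n_\delta/(n_\delta+a_\delta)$. That is, their proper nonzero subrepresentations have smaller slope. A nonzero map between stable representations either increases the slope strictly or is an isomorphism. Since $\ip\beta\gamma$ and $\ip\gamma\beta$ are both positive, there are nonzero maps in both directions. Hence $V\cong W$, so $\beta=\gamma$ and $\ip\beta\beta>0$.
\end{proof}

\begin{lemma}\label{lem:summands}
Let $\beta$ be admissible.
\begin{enumerate}
\item Every real summand $\gamma$ of $\beta$ satisfies $\beta*\gamma<0$.
\item If $\beta$ is not a Schur root and has no real summand, then $\ip\beta\beta=0$ and the entries of $\beta$ have a common divisor greater than $1$.
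\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:KS}(1), both $\ip\beta\gamma$ and $\ip\gamma\beta$ are at least $\ip\gamma\gamma$. This gives (1).

For (2), let $\gamma,\delta$ be any two terms of the canonical decomposition, and put $M=\max(a_\gamma b_\delta,a_\delta b_\gamma)$. We have $0<\|m_\gamma\|^2\le a_\gamma b_\gamma$, and likewise for $\delta$. So
\[
M\le m_\gamma\cdot m_\delta\le\|m_\gamma\|\,\|m_\delta\|\le\sqrt{a_\gamma b_\gamma a_\delta b_\delta}\le M .
\]
Equality holds throughout. Therefore $\ip\gamma\gamma=\ip\delta\delta=0$, the vectors $m_\gamma,m_\delta$ are proportional, and $a_\gamma b_\delta=a_\delta b_\gamma$. It follows that $\gamma$ and $\delta$ are proportional. Thus $\beta$ is a sum of at least two positive multiples of one primitive vector, on which the quadratic form vanishes.
\end{proof}

The following lemma is responsible for the cutoff $N_0$ in Theorem~\ref{thm:main}.

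\begin{lemma}\label{lem:small}
If iPCA does not generically exist, then $\alpha$ has a real summand $\delta$ with $a_\delta\le a_0$, $b_\delta\le b_0$ and $(a_\delta,b_\delta)\ne(a_0,b_0)$.
\end{lemma}

\begin{proof}
The integers $a_0b_\delta-b_0a_\delta$, taken over the summands $\delta$, add up to zero. By Theorem~\ref{thm:FM} they do not all vanish. So there are summands $\beta,\gamma$ with
\[
u=a_0b_\beta-b_0a_\beta\ge1,\qquad v=b_0a_\gamma-a_0b_\gamma\ge1 .
\]
Put $M=b_\beta a_\gamma>0$ and $D=M-a_\beta b_\gamma$. Expanding $a_0b_0M=(u+b_0a_\beta)(v+a_0b_\gamma)$ gives
\begin{equation}\label{eq:Dlow}
D=\frac{va_\beta}{a_0}+\frac{ub_\gamma}{b_0}+\frac{uv}{a_0b_0}\ge\frac{a_\beta}{a_0}+\frac{b_\gamma}{b_0}+\frac1{a_0b_0}.
\end{equation}
Let $e_\beta$ be $1$ if $\beta$ is real and $0$ otherwise, and define $e_\gamma$ in the same way. Since $\ip\beta\gamma\ge0$, the Cauchy--Schwarz inequality gives
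\[
M^2\le(m_\beta\cdot m_\gamma)^2\le(a_\beta b_\beta+e_\beta)(a_\gamma b_\gamma+e_\gamma).
\]
Subtract $a_\beta b_\beta a_\gamma b_\gamma=M(M-D)$ and divide by $M$ to obtain
\begin{equation}\label{eq:Dup}
D\le a_\beta\frac{e_\gamma}{a_\gamma}+b_\gamma\frac{e_\beta}{b_\beta}+\frac{e_\gamma}{a_\gamma}\cdot\frac{e_\beta}{b_\beta}.
\end{equation}
Comparing \eqref{eq:Dlow} with \eqref{eq:Dup}, we see that $e_\beta/b_\beta\ge1/b_0$ or $e_\gamma/a_\gamma\ge1/a_0$. In the first case $\beta$ is real and $b_\beta\le b_0$, and then $u>0$ gives $a_\beta<a_0$. In the second case $\gamma$ is real and $a_\gamma\le a_0$, and then $v>0$ gives $b_\gamma<b_0$.
\end{proof}

\section{Relating star quivers to plane curves}\label{sec:curves}

\subsection{Triangles and interpolation}
For admissible $\beta$, let $T_\beta$ be the possibly degenerate triangle with vertices $(0,0)$, $(b_\beta,0)$ and $(0,a_\beta)$. Counting lattice points and using \eqref{eq:euler}, we have
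\begin{align}
\#(T_\beta\cap\N^2)&=\tfrac12\big((a_\beta+1)(b_\beta+1)+\gcd(a_\beta,b_\beta)+1\big),\label{eq:points}\\
N(m_\beta)&=\tfrac12\big((a_\beta+1)(b_\beta+1)+\ip\beta\beta-1\big).\label{eq:conditions}
\end{align}
In particular, $T_\beta$ contains more than $N(m_\beta)$ lattice points whenever $\ip\beta\beta\le1$.

Fix distinct points $z_1,\dots,z_k\in\C^2$ on the hyperbola defined by $h=xy-1$. For a nonzero $g\in\C[x,y]$, let $m(g)\in\N^k$ list its multiplicities at these points. For $\rho\in\N^2$, let $\deg_\rho g$ be the largest value of $\rho_1i+\rho_2j$ over the monomials $x^iy^j$ of $g$. For admissible $\beta$, define
\[
\iota(g,\beta)=\deg_{(a_\beta,b_\beta)}g-m(g)\cdot m_\beta .
\]
Note that $\iota(gg',\beta)=\iota(g,\beta)+\iota(g',\beta)$ and $\iota(h,\beta)=0$.

\begin{definition}
Let $\beta$ be admissible.
\begin{itemize}
\item A nonzero polynomial $f$ is \emph{adapted to} $\beta$ if its exponents lie in $T_\beta$ and $m(f)\ge m_\beta$ coordinatewise.
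\item A polynomial $g$ has \emph{type} $\beta$ if $m(g)=m_\beta$ and $\deg_\rho g=\max(\rho_1b_\beta,\rho_2a_\beta)$ for all $\rho\in\N^2$.
\item A polynomial is \emph{exceptional} if it is irreducible and has a type $\beta$ with $\ip\beta\beta=1$ and $\gcd(a_\beta,b_\beta)=1$.
\end{itemize}
\end{definition}

A polynomial $g$ of type $\beta$ is adapted to $\beta$, and $\iota(g,\gamma)=\beta*\gamma$ for all admissible $\gamma$. The requirement $m(f)\ge m$ consists of $N(m)$ homogeneous linear equations on $f$. Hence every admissible Schur root has an adapted polynomial.

\subsection{Negative curves}

\begin{lemma}\label{lem:adj}
Let $f$ be adapted to $\beta$, and let $g$ be irreducible with $\iota(g,\beta)<0$. Then $g$ divides $f$, and $g$ is exceptional.
\end{lemma}

\begin{proof}
We first construct a surface. Choose a finite set $R\subset\N^2$ of primitive vectors that contains $(1,0)$, $(0,1)$ and the primitive vector $\rho_0$ in the direction $(a_\beta,b_\beta)$. By enlarging $R$, arrange that any two consecutive vectors form a lattice basis, and that $\rho\mapsto\deg_\rho g$ is linear between them. The rays $(1,0)$, $(0,1)$ and $-\rho$ for $\rho\in R$ define a smooth projective toric surface containing $\C^2$. The complement of $\C^2$ is a union of curves $D_\rho$ with $\rho\in R$, and a polynomial $F$ has a pole of order $\deg_\rho F$ along $D_\rho$.

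Let $S$ be the blow-up of this surface at $z_1,\dots,z_k$, with exceptional curves $E_i$. Let $C_F$ be the closure in $S$ of the divisor of $F$ on $\C^2\setminus\{z_1,\dots,z_k\}$. Then
\[
C_F\sim\sum_\rho(\deg_\rho F)D_\rho-\sum_i m_i(F)E_i .
\]

Let $P_g$ be the convex hull of the points of $\N^2$ lying coordinatewise below some exponent of $g$. Let $P$ be one of $P_g$, $T_\beta$ or the unit square, and put $D_P=\sum_\rho(\max_P\rho)D_\rho$. The support function of $P$ is linear on each cone of our fan. So $D_P\cdot D_\rho$ is the lattice length of the face of $P$ on which $\rho$ is maximal \cite[Chapter 5]{Ful}. In particular, $D_{T_\beta}$ meets $D_{\rho_0}$ with multiplicity $\gcd(a_\beta,b_\beta)$ and has intersection number zero with every other $D_\rho$.

Put $C=C_g$ and $L=D_{T_\beta}-\sum_im_{\beta,i}E_i$. The preceding formulas give
\[
L\cdot C=\iota(g,\beta)<0 .
\]
Since $f$ is adapted to $\beta$, the divisor $L$ is linearly equivalent to $C_f$ plus a nonnegative combination of the $D_\rho$ and $E_i$. The curve $C$ is irreducible and is none of the $D_\rho$ or $E_i$. Therefore $C$ is a component of $C_f$ and $C^2<0$. Thus $g$ divides $f$.

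The form $dx\wedge dy/h$ has simple poles along $C_h$ and each $D_\rho$, and no other zeros or poles on $S$. To see this along $D_\rho$, note that $dx\wedge dy/(xy)$ has a simple pole there, while $xy/h$ has order zero. Along $E_i$, both $dx\wedge dy$ and $h$ vanish to order one. Adjunction now gives
\[
-2\le C^2+K_S\cdot C=C^2-C\cdot C_h-\sum_\rho C\cdot D_\rho .
\]
Here $C^2\le-1$. We have $C\ne C_h$ because $\iota(h,\beta)=0$, so $C\cdot C_h\ge0$. The last sum is at least $1$ because $\C^2$ contains no complete curve. Hence
\[
C^2=-1,\qquad C\cdot C_h=0,\qquad \sum_\rho C\cdot D_\rho=1 .
\]
By the last equation, the faces of $P_g$ with outer normals in $R$ have total lattice length one. So $P_g$ has vertices $(0,0)$, $(b',0)$ and $(0,a')$ for some coprime $a',b'\in\N$. The other two equations then read
\[
\|m(g)\|^2=a'b'+1,\qquad \sum_im_i(g)=a'+b'.
\]
Thus $g$ has type $\gamma=(a';m(g))$, and $\ip\gamma\gamma=1$.
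\end{proof}

\subsection{Real Schur roots are exceptional curves}

\begin{proposition}\label{prop:bij}
An admissible vector $\beta$ is a real Schur root if and only if it is the type of an exceptional polynomial.
\end{proposition}

\begin{proof}
We use induction on $n_\beta$. At each value of $n_\beta$ we prove the ``if'' direction first, for all such $\beta$.

Let $g$ be exceptional of type $\beta$, and suppose that $\beta$ is not a Schur root. Since $\ip\beta\beta=1$, Lemma~\ref{lem:summands} gives a real summand $\gamma$ with $\beta*\gamma<0$. All summands are admissible, so $n_\gamma<n_\beta$. By induction there is an exceptional $g'$ of type $\gamma$. As $\iota(g,\gamma)=\beta*\gamma<0$, Lemma~\ref{lem:adj} shows that $g$ divides $g'$. Both are irreducible, so $\beta=\gamma$, a contradiction.

Conversely, let $\beta$ be a real Schur root and let $f$ be adapted to it. Then
\[
\iota(f,\beta)\le a_\beta b_\beta-\|m_\beta\|^2=-1,
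\]
so some irreducible factor $g$ of $f$ has $\iota(g,\beta)<0$. By Lemma~\ref{lem:adj}, $g$ is exceptional of some type $\gamma$, and $\gamma*\beta<0$. Comparing the degrees of $g$ and $f$ in $x$ and in $y$ gives $n_\gamma\le n_\beta$. So $\gamma$ is a Schur root by the direction already proved, and $\gamma=\beta$ by Lemma~\ref{lem:pair}.
\end{proof}

\begin{corollary}\label{cor:nef}
Let $\beta$ be an admissible Schur root, and let $g$ be irreducible with $\iota(g,\beta)<0$. Then $\beta$ is real and $g$ is exceptional of type $\beta$.
\end{corollary}

\begin{proof}
There is a polynomial adapted to $\beta$, so $g$ is exceptional by Lemma~\ref{lem:adj}. Its type is a Schur root by Proposition~\ref{prop:bij}, and equals $\beta$ by Lemma~\ref{lem:pair}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:threshold}}\label{sec:proofs}

If $ia+jb=i'a+j'b$ with $i>i'$, then $i\ge b_0$. So no value below $ra_0b_0$ is repeated in the sequence $(\ell_N)$, and $ra_0b_0$ occurs exactly twice. By \eqref{eq:points}, exactly $N_0+1$ terms are at most $ra_0b_0$. Hence
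\begin{equation}\label{eq:repeat}
\ell_0<\ell_1<\dots<\ell_{N_0-1}=\ell_{N_0}.
\end{equation}

\begin{lemma}\label{lem:violate}
If $\delta$ is a real summand of $\alpha$, then \eqref{eq:star} fails for $m=m_\delta$, and $N(m_\delta)=\frac12(a_\delta+1)(b_\delta+1)$.
\end{lemma}

\begin{proof}
The formula is \eqref{eq:conditions}. The triangle $T_\delta$ has more than $N(m_\delta)$ lattice points $(i,j)$, and each satisfies $ia+jb\le\max(ab_\delta,ba_\delta)$. Therefore
\[
\ell_{N(m_\delta)}\le\max(ab_\delta,ba_\delta)<m_\delta\cdot q,
\]
where the last step is Lemma~\ref{lem:summands}(1).
\end{proof}

\begin{lemma}\label{lem:converse}
Suppose that iPCA generically exists and that \eqref{eq:star} fails for $m$. Then $N(m)\ge N_0$, and $\alpha$ has a real summand $\beta$ with $(a_\beta,b_\beta)=(a_0,b_0)$.
\end{lemma}

\begin{proof}
Put $N=N(m)$, and choose $N+1$ monomials $x^iy^j$ whose weights $ia+jb$ are $\ell_0,\dots,\ell_N$. Some nonzero linear combination $F$ of them has $m(F)\ge m$. Then
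\[
\iota(F,\alpha)\le\ell_N-m\cdot q<0 .
\]
By Theorem~\ref{thm:FM}, every summand $\beta$ of $\alpha$ has $(a_\beta,b_\beta)$ proportional to $(a,b)$. So $\iota(F,\alpha)$ is the sum of the numbers $\iota(F,\beta)$. Hence $\iota(g,\beta)<0$ for some summand $\beta$ and some irreducible factor $g$ of $F$. By Corollary~\ref{cor:nef}, $\beta$ is real and $g$ is exceptional of type $\beta$. Coprimality forces $(a_\beta,b_\beta)=(a_0,b_0)$.

The part of $g$ of highest weight therefore involves both $x^{b_0}$ and $y^{a_0}$. It divides the part of $F$ of highest weight, which consequently is not a monomial. So two of the chosen monomials have the same weight, and $N\ge N_0$ by \eqref{eq:repeat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If iPCA generically exists, Lemma~\ref{lem:converse} gives \eqref{eq:star} for $N(m)<N_0$. Otherwise, take the summand $\delta$ from Lemma~\ref{lem:small}. By Lemma~\ref{lem:violate}, \eqref{eq:star} fails for $m_\delta$, and $N(m_\delta)<N_0$.

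(2) By Theorem~\ref{thm:FM}, the pairs $(a_\beta,b_\beta)$ of the summands are positive multiples of the primitive vector $(a,b)$, and they add up to $(a,b)$. So there is just one summand, and $\alpha$ is a Schur root.

(3) Suppose that $\alpha$ is a Schur root. Its only summand is $\alpha$, and $(a,b)\ne(a_0,b_0)$. By Lemma~\ref{lem:converse}, \eqref{eq:star} holds for every $m$. The divisibility condition is Theorem~\ref{thm:KS}(2).

Conversely, assume the stated conditions. By (1), iPCA generically exists. A real summand $\delta$ would have $(a_\delta,b_\delta)$ proportional to $(a,b)$ by Theorem~\ref{thm:FM}, and primitive by Proposition~\ref{prop:bij}. Then \eqref{eq:star} would fail with $N(m_\delta)=N_0$, by Lemma~\ref{lem:violate}. So there is no real summand, and $\alpha$ is a Schur root by Lemma~\ref{lem:summands}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
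The hypothesis says that $q_{\max}n\le ab$. Suppose that $\alpha$ is not a Schur root. Let $\beta$ be one summand and put $\gamma=\alpha-\beta$. Both are admissible, and $\beta*\gamma\le0$ by Theorem~\ref{thm:KS}(1). Put
\[
u=a_\beta/a,\qquad v=b_\beta/b,\qquad w=n_\beta/n,\qquad w_i=m_{\beta,i}/q_i .
\]
These numbers lie in $[0,1]$, and $0<w<1$. The number $w$ is a weighted average of $u$ and $v$, and it is the average of the $w_i$ with weights $q_i$. Hence
\begin{align*}
ab\,w(1-w)&\le ab\max\big(u(1-v),v(1-u)\big)\le m_\beta\cdot m_\gamma=\sum_iq_i^2w_i(1-w_i)\\
&\le q_{\max}\sum_iq_iw_i(1-w_i)\le q_{\max}n\,w(1-w)\le ab\,w(1-w).
\end{align*}
Equality holds throughout. So $u=v=w$, all $w_i$ equal $w$, all $q_i$ equal an integer $s=q_{\max}$, and $p^2-kps+ks^2=0$. The last equation makes $(k-2)^2-4$ a perfect square, so $k=4$ and $p=2s$. Since $\beta=w\alpha$ is integral, $s\ge2$. For these vectors, Theorem~\ref{thm:main} gives generic existence but not generic uniqueness.
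\end{proof}

\section{Consistency of iPCA}\label{sec:rate}

In this section $C,c>0$ are absolute constants that may change from line to line, and $\lambda=\nu/p$. Matrices carry the Frobenius inner product, with norm $\|\cdot\|_F$. Let $\mathcal S$ be the space of traceless symmetric $p\times p$ matrices.

\subsection{The likelihood equations}
For fixed $\Theta$, the expression \eqref{eq:lik} is maximized only at $\Theta_i=p(B_i^\top\Theta B_i)^{-1}$. So $\widehat\Theta$ minimizes
\[
\phi(\Theta)=\sum_i\log|B_i^\top\Theta B_i|-\frac np\log|\Theta| .
\]
This problem depends only on the column spaces of the $B_i$, and it is equivariant under $\mathrm{GL}_p$. In the proof of Theorem~\ref{thm:rate}(1) we may therefore take the true $\Theta$ to be $I$. The orthogonal projections $P_i$ onto the column spaces are then independent and uniformly distributed, of ranks $q_i$.

Write $P=(P_1,\dots,P_k)$ and $Q_i=I-P_i$. For invertible $g$, let $P_i^g$ be the orthogonal projection onto $g(\operatorname{im}P_i)$, and let $Q_i^g=I-P_i^g$. For any matrix $W$, put
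\[
H_P(W)=\sum_i\|Q_iWP_i\|_F^2 .
\]
For symmetric $W$, the first two derivatives of $t\mapsto\phi(g^\top e^{tW}g)$ at $t=0$ are $\ip{W}{\sum_iP_i^g-\frac npI}$ and $H_{P^g}(W)$. Since $g$ is arbitrary, $\phi$ is convex along all these curves. Every positive definite matrix is a scalar multiple of $g^\top e^Wg$ for some $W\in\mathcal S$. We conclude:
\begin{equation}\label{eq:crit}
\begin{gathered}
\text{if $\textstyle\sum_iP_i^g=\frac npI$ and $H_{P^g}$ is positive definite on $\mathcal S$,}\\
\text{then $g^\top g$ is the unique minimizer of $\phi$ up to a scalar.}
\end{gathered}
\end{equation}

Give the space of tuples the metric $d(P,P')^2=\sum_i\|P_i-P_i'\|_F^2$. Concentration on products of special orthogonal groups \cite[Theorem 5.17]{Mec} shows that every $1$-Lipschitz function $Z$ of $P$ satisfies
\begin{equation}\label{eq:conc}
\Pr\big[|Z-\E Z|>t\big]\le Ce^{-cpt^2}.
\end{equation}
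(For $p=2$, use the logarithmic Sobolev inequality on the circle.) In particular, $Z$ has variance at most $C/p$. After changing the constants, we may therefore replace $\E Z$ in \eqref{eq:conc} by $(\E Z^2)^{1/2}$ if $Z\ge0$, and by $0$ if $Z$ vanishes with probability at least $1/4$.

\subsection{A spectral gap}
Let $R_i=P_i$ if $q_i\le p/2$, and $R_i=Q_i$ otherwise. Then $\sum_i\operatorname{rank}R_i\le2\nu$. Let $\kappa=2^{-13}$, and let $G$ be the set of tuples $P$ such that
\begin{equation}\label{eq:good}
\Big\|\sum_iR_i\Big\|_{\op}\le8\lambda\qquad\text{and}\qquad H_P(W)\ge\kappa\lambda\|W\|_F^2\ \text{ for all }W\in\mathcal S .
\end{equation}
The set $G$ is invariant under simultaneous orthogonal conjugation. Since $\|Q_iWP_i\|_F^2\le\|WR_i\|_F^2+\|R_iW\|_F^2$, the first condition alone implies
\begin{equation}\label{eq:upper}
H_P(W)\le16\lambda\|W\|_F^2\quad\text{for every matrix }W.
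\end{equation}

\begin{lemma}\label{lem:gap}
If $\lambda\ge C$, then $\Pr[G]\ge1-e^{-c\nu}$.
\end{lemma}

\begin{proof}
For a unit vector $v$, the function $(\sum_i\|R_iv\|^2)^{1/2}$ is $1$-Lipschitz and has second moment at most $2\lambda$. So it exceeds $2\sqrt\lambda$ with probability at most $Ce^{-c\nu}$. A union bound over a $\frac14$-net of the sphere, of size at most $9^p$, gives the first condition in \eqref{eq:good} with probability at least $1-e^{-c\nu}$.

Next, let $\Pi$ be an orthogonal projection of rank $s$, where $1\le s\le p/2$. For symmetric $W$ we have $H_P(W)=\frac12\sum_i\|P_iW-WP_i\|_F^2$. Hence
\[
H_P(\Pi)=\sum_i\|\Pi P_i(I-\Pi)\|_F^2,
\]
and $H_P(\Pi)^{1/2}$ is a $1$-Lipschitz function of $P$. An off-diagonal entry of $P_i$ has second moment $q_i(p-q_i)/(p(p-1)(p+2))$. Therefore
\[
\E H_P(\Pi)=\frac{s(p-s)\nu}{(p-1)(p+2)}\ge\frac49s\lambda .
\]
So $H_P(\Pi)^{1/2}\ge\frac12\sqrt{s\lambda}$, except with probability $Ce^{-cs\nu}$.

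Write $\Pi=UU^\top$, where the $p\times s$ matrix $U$ has orthonormal columns. These matrices $U$ have a $\frac1{50}$-net in operator norm of size at most $101^{ps}$. Since $\lambda\ge C$, the last estimate holds on all these nets, for all $s$, with probability at least $1-e^{-c\nu}$. Every $\Pi$ is within Frobenius distance $\sqrt{2s}/25$ of a projection from the net. As $H_P^{1/2}$ is a seminorm, \eqref{eq:upper} yields
\begin{equation}\label{eq:cut}
H_P(\Pi)\ge s\lambda/16\quad\text{for every orthogonal projection $\Pi$ of rank }s\le p/2 .
\end{equation}

Finally, let $W\in\mathcal S$ have orthonormal eigenvectors $e_j$ with eigenvalues $x_j$. For $j\ne l$, put $w_{jl}=\sum_i(e_j^\top P_ie_l)^2$. Then
\[
H_P(W)=\sum_{j<l}w_{jl}(x_j-x_l)^2 .
\]
In the graph with edge weights $w_{jl}$, the weight of the cut defined by a set $J$ of vertices is $H_P(\sum_{j\in J}e_je_j^\top)$. By \eqref{eq:upper} all degrees are at most $16\lambda$. By \eqref{eq:cut} the cut has weight at least $|J|\lambda/16$ whenever $|J|\le p/2$. Since $\sum_jx_j=0$, Cheeger's inequality \cite{SJ} gives
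\[
H_P(W)\ge\frac{(\lambda/16)^2}{2\cdot16\lambda}\sum_jx_j^2=\kappa\lambda\|W\|_F^2 .\qedhere
\]
\end{proof}

\subsection{The constrained estimator}
For $X\in\mathcal S$, put
\[
F_P(X)=\sum_iP_i^g-\frac npI\in\mathcal S,\qquad\text{where }g=e^{X/2}.
\]
Let $K=\{X\in\mathcal S:\|X\|_{\op}\le\delta\}$, where $\delta\in(0,1)$ is a sufficiently small absolute constant.

\begin{lemma}\label{lem:mono}
For $P,P'\in G$, $X,X'\in K$ and $g=e^{X/2}$, the following hold.
\begin{enumerate}
\item $H_{P^g}(W)\ge\frac\kappa2\lambda\|W\|_F^2$ for all $W\in\mathcal S$.
\item $\ip{F_P(X)-F_P(X')}{X-X'}\ge\frac\kappa4\lambda\|X-X'\|_F^2$.
\item $\|F_P(X)-F_{P'}(X)\|_F\le C\sqrt\lambda\,d(P,P')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the columns of $U_i$ and $V_i$ be orthonormal bases of $\operatorname{im}P_i$ and $\operatorname{im}Q_i$. Then
\begin{equation}\label{eq:bases}
gU_i(U_i^\top g^2U_i)^{-1/2}\qquad\text{and}\qquad g^{-1}V_i(V_i^\top g^{-2}V_i)^{-1/2}
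\end{equation}
give orthonormal bases of $\operatorname{im}P_i^g$ and $\operatorname{im}Q_i^g$. The two normalizing factors have all singular values in $[e^{-\delta/2},e^{\delta/2}]$.

(1) By \eqref{eq:bases}, for every matrix $W$,
\[
e^{-2\delta}H_P(g^{-1}Wg)\le H_{P^g}(W)\le e^{2\delta}H_P(g^{-1}Wg).
\]
Working in an eigenbasis of $X$, we also have $\|g^{-1}Wg-W\|_F\le(e^\delta-1)\|W\|_F$. For small $\delta$, \eqref{eq:good} and \eqref{eq:upper} now give (1). They also give $H_{P^g}(W)\le17\lambda\|W\|_F^2$ for every matrix $W$.

(2) Move $X$ in a direction $W\in\mathcal S$. Then $\dot g=\frac12Ag$, where
\[
A=\int_0^1e^{tX/2}We^{-tX/2}\,dt,\qquad \|A-W\|_F\le(e^\delta-1)\|W\|_F .
\]
The derivative of $P_i^g$ is $\frac12(Q_i^gAP_i^g+P_i^gA^\top Q_i^g)$. By the Cauchy--Schwarz inequality,
\[
\ip{\dot F_P}{W}=\sum_i\ip{Q_i^gAP_i^g}{Q_i^gWP_i^g}\ge H_{P^g}(W)-17\lambda(e^\delta-1)\|W\|_F^2 .
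\]
For small $\delta$ this is at least $\frac\kappa4\lambda\|W\|_F^2$. Integrate along the segment from $X'$ to $X$, which lies in $K$.

(3) Let $\widetilde R_i$ be $P_i^g$ if $R_i=P_i$, and $Q_i^g$ otherwise. Define $\widetilde R_i'$ in the same way from $P'$. By \eqref{eq:bases}, $\widetilde R_i\preceq e^\delta g^{\pm1}R_ig^{\pm1}$, with the sign depending on the case. Hence $\sum_i\widetilde R_i$ and $\sum_i\widetilde R_i'$ have operator norm at most $C\lambda$. The difference $\Delta_i=P_i^g-(P_i')^g$ equals $\pm(\widetilde R_i-\widetilde R_i')$, so $\Delta_i=\widetilde R_i\Delta_i+\Delta_i\widetilde R_i'$. For any $W$ it follows that
\[
\Big|\sum_i\ip{\Delta_i}{W}\Big|\le\sum_i\big(\|\widetilde R_iW\|_F+\|W\widetilde R_i'\|_F\big)\|\Delta_i\|_F\le C\sqrt\lambda\,\|W\|_F\Big(\sum_i\|\Delta_i\|_F^2\Big)^{1/2}.
\]
Finally, equality of ranks and \eqref{eq:bases} give
\[
\|\Delta_i\|_F^2=2\|Q_i^g(P_i')^g\|_F^2\le2e^{2\delta}\|Q_iP_i'\|_F^2=e^{2\delta}\|P_i-P_i'\|_F^2 .\qedhere
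\]
\end{proof}

\begin{corollary}\label{cor:lip}
For each $P\in G$ there is a unique $\widehat X(P)\in K$ such that
\begin{equation}\label{eq:VI}
\ip{F_P(\widehat X)}{Y-\widehat X}\ge0\quad\text{for all }Y\in K .
\end{equation}
The map $\widehat X:G\to\mathcal S$ is $C\lambda^{-1/2}$-Lipschitz and commutes with orthogonal conjugation.
\end{corollary}

\begin{proof}
Compose $X\mapsto X-F_P(X)$ with the nearest point projection onto $K$. Brouwer's theorem gives a fixed point, and a fixed point satisfies \eqref{eq:VI}. Let $X,X'$ be solutions for $P,P'$. Adding their two inequalities gives $\ip{F_P(X)-F_{P'}(X')}{X-X'}\le0$. By Lemma~\ref{lem:mono},
\[
\tfrac\kappa4\lambda\|X-X'\|_F^2\le\ip{F_{P'}(X')-F_P(X')}{X-X'}\le C\sqrt\lambda\,d(P,P')\|X-X'\|_F .
\]
This proves uniqueness and the Lipschitz bound. Equivariance follows from uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

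\begin{proof}[Proof of the upper bound]
By Lemma~\ref{lem:gap} we may assume $\Pr[G]\ge1/2$. For unit vectors $u,v$, the function
\[
\psi_{u,v}=u^\top\widehat Xu-v^\top\widehat Xv
\]
is $C\lambda^{-1/2}$-Lipschitz on $G$. Conjugation by a reflection exchanging $u$ and $v$ preserves $G$ and the measure, and it changes the sign of $\psi_{u,v}$. So the set $G_-=\{P\in G:\psi_{u,v}\le0\}$ has probability at least $1/4$. On $G$ we have $\psi_{u,v}\le C\lambda^{-1/2}d(P,G_-)$. Applying \eqref{eq:conc} to $d(P,G_-)$, we get
\[
\Pr\big[P\in G,\ \psi_{u,v}>\delta\eps/4\big]\le Ce^{-c\eps^2\nu}.
\]
Let $\mathcal N$ be a $\frac14$-net of the sphere that contains an orthonormal basis and has at most $9^p+p$ elements. Since $\widehat X$ is traceless, $v^\top\widehat Xv$ takes both a nonnegative and a nonpositive value on that basis. Hence
\[
\|\widehat X\|_{\op}\le2\max_{u\in\mathcal N}|u^\top\widehat Xu|\le2\max_{u,v\in\mathcal N}\psi_{u,v}.
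\]
As $\eps^2\nu\ge Cp$, a union bound shows that $P\in G$ and $\|\widehat X\|_{\op}\le\delta\eps/2$ with probability at least $1-e^{-c\eps^2\nu}$.

On this event $\widehat X$ is interior to $K$ in $\mathcal S$, so \eqref{eq:VI} gives $F_P(\widehat X)=0$. By \eqref{eq:crit} and Lemma~\ref{lem:mono}(1), iPCA exists uniquely and $\widehat\Theta=e^{\widehat X}$. This matrix has determinant one, and $\|\widehat\Theta-I\|_{\op}\le e^{\eps/2}-1\le\eps$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\mu_\Theta$ be the joint law of the column spaces. By \cite{Chi}, its density with respect to $\mu_I$ is $\prod_i|\Theta|^{q_i/2}|U_i^\top\Theta U_i|^{-p/2}$, where $U_i$ is an orthonormal basis of the $i$th space. Put $\tau=7\eps\le1$. For a unit vector $v$, let $\Theta_v=(I+\tau vv^\top)^{-1}$ and $\xi_i=v^\top P_iv$. Under $\mu_I$ the mean of $\xi_i$ is $q_i/p$. By $\mathrm{GL}_p$-equivariance,
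\begin{align*}
\mathrm{KL}(\mu_{\Theta_v}\|\mu_I)=\mathrm{KL}(\mu_I\|\mu_{\Theta_v^{-1}})&=\frac p2\sum_i\E\big[\log(1+\tau\xi_i)-\xi_i\log(1+\tau)\big]\\
&\le\frac{p\tau^2}4\sum_i\E\big[\xi_i(1-\xi_i)\big]\le\frac{\tau^2\nu}4 .
\end{align*}
The first inequality holds because the bracket, as a function of $\xi_i$, vanishes at $0$ and $1$ and has second derivative at least $-\tau^2$. The second is Jensen's inequality.

Choose $M\ge\max(3,e^{cp})$ unit vectors whose pairwise inner products are at most $1/2$ in absolute value. Let $d_H(\Theta,\Theta')$ be the logarithm of the ratio of the extreme eigenvalues of $\Theta^{-1}\Theta'$. This is a metric on positive definite matrices modulo scalars, and it is invariant under inversion. For two chosen vectors $v\ne v'$, evaluating the quadratic forms $\Theta_v^{-1}$ and $\Theta_{v'}^{-1}$ at $v$ and at $v'$ gives
\[
d_H(\Theta_v,\Theta_{v'})\ge2\log\frac{1+\tau}{1+\tau/4}\ge0.9\,\tau>6\eps .
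\]
An estimate with relative error at most $\eps$ is within distance $\log\frac{1+\eps}{1-\eps}\le3\eps$ of the truth, so it determines $v$. By Fano's inequality, for some $v$ the estimator fails with probability at least
\[
1-\frac{\tau^2\nu/4+\log2}{\log M}.
\]
This is at least $1/4$ when $\eps^2\nu/p$ is below a small absolute constant, because $\log2/\log3<0.64$.
\end{proof}

\end{document}
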